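# Isometries of the Ferrand and Apollonian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 1991 conjecture of Ferrand, Martin and Vuorinen that every isometry of Ferrand's invariant $\lambda$ is conformal. The proof works in all dimensions and on Riemannian manifolds. It shows that the constant term in the diagonal expansion of $\lambda$ exists and defines a canonical Riemannian metric. We also solve Beardon's isometry problem for the Apollonian metric in all dimensions: all Apollonian isometries of a domain in $\overline{\mathbb R}^n$ are Möbius maps if and only if its boundary does not lie in an $(n-2)$-sphere.

## 1. Introduction

Hästö [H] constructed weighted metrics, made them Möbius invariant and sensitive to a domain by taking suprema over its boundary, and announced their isometries as the next topic. The basic question for any such metric is whether it determines the conformal geometry from which it was built.

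This *isometry problem* has been treated for the distance-ratio and Seittenranta metrics [HIL]. It has been solved for the modulus metric $\mu$ [BP, PS, Z] and for the quasihyperbolic metric (see [P]). We solve it for two classical metrics for which, to my knowledge, it was still open. Throughout, $n\ge2$, and conformal and Möbius maps may reverse orientation.

### Ferrand's invariant

Let $(M,g)$ be a smooth, connected, noncompact Riemannian $n$-manifold without boundary, not necessarily complete. Write $d$ for its distance, $I(u;A)=\int_A|\nabla u|^n$, and $I(u)=I(u;M)$.

A continuous function $u:M\to[0,1]$ in $W^{1,n}_{\rm loc}$ is *admissible for $(x,y)$* if $u=0$ on a closed connected noncompact set containing $x$, and $u=1$ on such a set containing $y$. Ferrand's invariant [F1] is
$$\lambda_M(x,y)=\inf\{I(u):u\text{ admissible for }(x,y)\},\qquad \lambda_M(x,x)=\infty .$$
For domains this agrees with the usual definition by moduli of curve families (Lemma 5).

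We assume $\lambda_M\not\equiv\infty$. Then $\lambda_M^{1/(1-n)}$ is a metric [F3]. The assumption holds for every manifold with at least two ends. It also holds for every domain omitting at least two points of a closed manifold: use a smooth function equal to $0$ and $1$ on disjoint arcs ending at those points. In particular it holds for every domain $D\subsetneq\mathbb R^n$.

Ferrand, Martin and Vuorinen [FMV, p. 200] conjectured that every $\lambda$-isometry between proper subdomains of $\mathbb R^n$ is conformal. For balls and simply connected plane domains this follows from an explicit formula. Klén, Vuorinen and Zhang [KVZ] proved it for the punctured space. For general domains they proved that isometries are quasiconformal, with linear dilatation at most $256$.

Let $\omega_{n-2}$ be the measure of $S^{n-2}$, with $\omega_0=2$, and put
$$c_n=\omega_{n-2}\Big(\int_0^\pi(\sin t)^{-\frac{n-2}{n-1}}dt\Big)^{1-n}.$$

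**Theorem A.** *Suppose $\lambda_M\not\equiv\infty$. There is a positive, locally Lipschitz function $\sigma_M$ such that, for every $x\in M$,*
$$\lambda_M(x,y)=c_n\log\frac1{\sigma_M(x)\,d(x,y)}+o(1)\qquad(y\to x).$$
*The Riemannian metric $\sigma_M^2g$ depends only on the conformal class of $g$.*

**Theorem B.** *Let $M,M'$ be two such $n$-manifolds and let $U\subset M$ be open. If $f:U\to M'$ is continuous and $\lambda_{M'}(f(x),f(y))=\lambda_M(x,y)$ for all $x,y\in U$, then $f$ is a conformal diffeomorphism onto its image.*

*In particular, the Ferrand–Martin–Vuorinen conjecture holds. Every $\lambda$-isometry between proper subdomains of $\mathbb R^n$ is conformal, and is a Möbius map if $n\ge3$.*

### The Apollonian metric

For a domain $G\subsetneq\overline{\mathbb R}^n$, set
$$\alpha_G(x,y)=\max_{a,b\in\partial G}\log\frac{|a-y|\,|b-x|}{|a-x|\,|b-y|}.$$
This is a Möbius-invariant pseudometric. An *Apollonian isometry of $G$* is a homeomorphism $f$ of $G$ onto a domain $G'\subsetneq\overline{\mathbb R}^n$ with $\alpha_{G'}(f(x),f(y))=\alpha_G(x,y)$.

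Beardon [B] asked whether these maps are Möbius transformations. Hästö and Ibragimov proved this in the plane when there are at least three boundary points [HI1]. In higher dimensions they proved it for regular boundaries, for instance of class $C^1$ [HI2].

**Theorem C.** *Every Apollonian isometry of a domain $G\subsetneq\overline{\mathbb R}^n$ is the restriction of a Möbius transformation if and only if $\partial G$ is not contained in an $(n-2)$-sphere.*

Here spheres include affine subspaces with $\infty$ added, and a $0$-sphere is a pair of points.

Theorems A and B are proved in Section 2, and Theorem C in Section 3. The two sections are independent.

## 2. Ferrand's invariant

When $y$ is close to $x$, a long conformal cylinder separates the pair from the rest of $M$. A nearly extremal function is nearly optimal on some cross-section of this cylinder. We cut there and insert a long, slowly twisting neck. This moves $y$ to any much smaller distance from $x$, in any direction, with negligible excess energy.

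### 2.1. Cross-sections and necks

Let $S=S^{n-1}$ and $\mathcal E(v)=\int_S|\nabla v|^n$. Since $n>\dim S$, the space $W^{1,n}(S)$ embeds compactly in $C(S)$. Put
$$\mathcal V=\{v\in W^{1,n}(S):\min v=0,\ \max v=1\}.$$

**Lemma 1.** *The minimum of $\mathcal E$ on $\mathcal V$ is $c_n$. For each $e\in S$ there is a minimizer $v_*$ with $v_*(-e)=0$ and $v_*(e)=1$. For every minimizer $v$ and every $0<\eta<1$, the sets $\{v<\eta\}$ and $\{v>\eta\}$ are connected.*

*Proof.* The first two statements are classical. Spherical symmetrization does not increase $\mathcal E$ [Ba, Ch. 7], so it suffices to consider functions $h(t)$ of the polar angle. Hölder's inequality gives
$$1\le\Big(\int_0^\pi|h'|\,dt\Big)^n\le\int_0^\pi|h'|^n\sin^{n-2}t\,dt\;\Big(\int_0^\pi(\sin t)^{-\frac{n-2}{n-1}}dt\Big)^{n-1}.$$
Equality holds when $h'$ is the appropriate multiple of $(\sin t)^{-(n-2)/(n-1)}$.

Suppose $\{v<\eta\}$ is disconnected. Fix a zero of $v$, and replace $v$ by $\eta$ on a component not containing that zero. The new function lies in $\mathcal V$ and has strictly smaller energy, a contradiction. For superlevel sets, apply this to $1-v$. ∎

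**Lemma 2 (neck lemma).** *Let $v_j\in\mathcal V$ with $\mathcal E(v_j)\to c_n$. After passing to a subsequence, there are $\varepsilon_j\to0$ and a constant $C$ with the following property. For all $j$, all $\ell\ge5$ and all $R\in SO(n)$ there is a continuous $W^{1,n}$ function $w:[0,\ell]\times S\to[0,1]$ such that:*

1. *$w(0,\cdot)=v_j$ and $w(\ell,\cdot)=v_j\circ R^{-1}$;*
2. *$\int|\nabla w|^n\le c_n\ell+\varepsilon_j+C/\ell$, and each subcylinder of length one carries energy at most $C$;*
3. *for $i=0,1$, all points of the two boundary spheres at which $w=i$ lie in a single component $J_i$ of $\{w=i\}$.*

*Proof.* A subsequence converges uniformly and weakly to some $v\in\mathcal V$. By lower semicontinuity, $v$ is a minimizer. The energies converge, so $v_j\to v$ strongly in $W^{1,n}$.

Discarding finitely many terms, choose $\eta_j\to0$ with $\|v_j-v\|_\infty<\eta_j<1/2$. Let $\tilde v_j$ be $(v-\eta_j)/(1-2\eta_j)$ truncated to $[0,1]$. Then $\tilde v_j\to v$ in $W^{1,n}$ as well.

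For $s\in[0,1]$, let $w(s,\cdot)$ interpolate linearly from $v_j$ to $\tilde v_j$. For $s\in[1,2]$, interpolate linearly from $\tilde v_j$ to $v$. The energy on $[0,2]\times S$ tends to $2c_n$ as $j\to\infty$.

For $2\le s\le\ell-2$, put $w(s,\theta)=v(R_s^{-1}\theta)$. Here $R_s$ is a smooth path of rotations from the identity to $R$ with $\|R_s'\|\le\pi/(\ell-4)$. Then $|\partial_sw|\le\pi|\nabla_\theta w|/(\ell-4)$, so the energy of this part is at most
$$c_n(\ell-4)\Big(1+\frac{\pi^2}{(\ell-4)^2}\Big)^{n/2}\le c_n(\ell-4)+\frac C\ell .$$
For $\ell-2\le s\le\ell$, put $w(s,\theta)=w(\ell-s,R^{-1}\theta)$. This gives properties 1 and 2.

Let $a$ be a zero of $v$. The set $\{v<\eta_j\}$ is connected by Lemma 1, it contains $a$ and $\{v_j=0\}$, and $\tilde v_j$ vanishes on it. Hence $w$ vanishes on the connected set
$$([0,1]\times\{v_j=0\})\cup(\{1\}\times\{v<\eta_j\})\cup([1,2]\times\{a\}).$$
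It also vanishes on the curve $(s,R_sa)$, which joins this set to its counterpart at the other end. The same argument applies to the value $1$. ∎

### 2.2. Bounds up to a constant

Fix $x\in M$. Use normal coordinates centred at $x$ on a small compact ball $\overline B_{r_0}$, and write $B_r=\{|z|<r\}$. In these coordinates the Riemannian and Euclidean $n$-energy densities differ by a factor $1+O(|z|^2)$. The map $(s,\theta)\mapsto re^{-s}\theta$ is conformal, so it identifies Euclidean energy on a shell with energy on a cylinder.

Let $u$ be admissible for $(x,y)$. Both of its connected sets meet every sphere $|z|=r$ with $|y|<r<r_0$. Thus $u(r\,\cdot)\in\mathcal V$ for almost every such $r$, and Lemma 1 gives
$$I(u;B_b\setminus B_a)\ge c_n\int_a^b(1-Cr^2)\frac{dr}r\ge c_n\log\frac ba-C\qquad(|y|\le a<b\le r_0).\tag{1}$$
The constants $r_0$ and $C$ can be chosen locally uniformly in $x$. Hence
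$$A(x):=\liminf_{y\to x}\Big(\lambda_M(x,y)-c_n\log\frac1{d(x,y)}\Big)$$
is locally bounded below.

**Lemma 3.** *If $\lambda_M\not\equiv\infty$, then $\lambda_M(x,y)<\infty$ whenever $x\ne y$, and $A(x)<\infty$ for every $x$.*

*Proof.* Compactly supported diffeomorphisms act transitively on pairs of distinct points and preserve finiteness of energy. This proves the first claim.

Call a proper path $[0,1)\to M$ a *ray*. Every open neighbourhood $N$ of a closed connected noncompact set $Z$ contains a ray from any given point of $Z$. To see this, cover $Z$ by connected, relatively compact open subsets of $N$ that meet $Z$ and form a locally finite family in $M$. Their intersection graph is infinite, connected and locally finite. It therefore contains an infinite simple path from any vertex, and this path yields a ray. We may take the ray piecewise geodesic and, by erasing loops, embedded.

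Take an admissible function of finite energy for some pair. After rescaling and truncating it, we obtain a finite-energy function $u$ equal to $0$ on one embedded ray and $1$ on another. Join the rays by a piecewise geodesic arc meeting them only at its endpoints, and discard their initial pieces. This gives a properly embedded line $L$ with $u=0$ on one tail and $u=1$ on the other.

After a compactly supported diffeomorphism, $L$ meets some $\overline B_r$ in a diameter $[-re,re]$. The two parts of $L\setminus B_r$ are disjoint closed sets. By changing $u$ on a compact set, we can make it smooth near $\overline B_r$, equal to $0$ on the part starting at $-re$, and equal to $1$ on the part starting at $re$.

For small $t$, redefine $u$ inside $B_r$ by
$$u(z)=v_*(z/|z|)\quad(2t\le|z|\le r/2),\qquad u(z)=\max(z\cdot e,0)/t\quad(|z|\le t).$$
On the two remaining shells interpolate linearly in the radius. The result is admissible for $(x,te)$ and has energy at most $c_n\log(1/t)+C$. ∎

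### 2.3. The expansion

**Proposition 4.** *The lower limit defining $A(x)$ is a limit, and $A$ is locally Lipschitz.*

*Proof.* Choose $y_j\to x$ and functions $u_j$ admissible for $(x,y_j)$ with
$$I(u_j)=c_nT_j+A(x)+o(1),\qquad t_j=|y_j|,\quad T_j=\log(1/t_j).$$
Apply (1) to $B_{r_0}\setminus B_{\sqrt{t_j}}$ and subtract. Since $t_jT_j\to0$, the Euclidean energy of $u_j$ on $t_j<|z|<\sqrt{t_j}$ is at most $c_nT_j/2+C$. So there is $r_j\in(t_j,\sqrt{t_j})$ such that
$$v_j:=u_j(r_j\,\cdot)\in\mathcal V,\qquad \mathcal E(v_j)\le c_n+C/T_j .$$
Pass to the subsequence given by Lemma 2, and fix $j$.

Every $y$ with $0<|y|\le e^{-5}t_j$ can be written as $y=e^{-\ell}Ry_j$ with $\ell\ge5$ and $R\in SO(n)$. With $w$ from Lemma 2, define
$$\tilde u(z)=\begin{cases}u_j(z),&z\in M\setminus B_{r_j},\\ w(s,\theta),&z=r_je^{-s}\theta,\quad0\le s\le\ell,\\ u_j(e^\ell R^{-1}z),&|z|\le r_je^{-\ell}.\end{cases}$$
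The pieces agree on the two spheres, so $\tilde u$ is continuous and lies in $W^{1,n}_{\rm loc}$.

*Admissibility.* Let $Z_0\ni x$ and $Z_1\ni y_j$ be closed connected noncompact sets with $u_j=i$ on $Z_i$. Let $\tilde Z_i$ be the union of $Z_i\setminus B_{r_j}$, the image of $J_i$ in the shell, and $e^{-\ell}R(Z_i\cap\overline B_{r_j})$. This set is closed and noncompact, and $\tilde u=i$ on it.

A continuous function $\tilde Z_i\to\{0,1\}$ is constant on the image of $J_i$, which contains both copies of the nonempty set $Z_i\cap\partial B_{r_j}$. It therefore induces a continuous function on $Z_i$, and so is constant. Thus $\tilde Z_i$ is connected, and $\tilde u$ is admissible for $(x,y)$.

*Energy.* The outer piece is unchanged. The inner piece keeps its Euclidean energy, so its Riemannian energy changes by at most $Cr_j^2I(u_j)\le Ct_jT_j$. By property 2, the Riemannian and Euclidean energies of the neck differ by at most $Cr_j^2\sum_{k\ge0}e^{-2k}$. Consequently
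$$\lambda_M(x,y)\le c_n(T_j+\ell)+A(x)+\varepsilon_j'+C/\ell ,$$
where $\varepsilon_j'\to0$ does not depend on $y$. Now $T_j+\ell=\log(1/|y|)$. Letting first $y\to x$ and then $j\to\infty$ shows that the upper limit is at most $A(x)$.

*Lipschitz continuity.* Let $x,x'$ lie in a small neighbourhood of a given point, and put $\delta=d(x,x')$. Cutting off an affine map in a chart gives a diffeomorphism $\Phi$, supported in a fixed compact set, such that $\Phi(x)=x'$, $d\Phi_x$ is an isometry, and $\|\Phi-\mathrm{id}\|_{C^2}\le C\delta$. It follows that
$$|\Phi^*g-g|(z)\le C\delta\min\{r_0,d(x,z)\}.$$

For $y\to x$, take $u$ admissible for $(x,y)$ with $I(u)=c_n\log(1/|y|)+A(x)+o(1)$. Then, for $0<r\le r_0$,
$$I(u;M\setminus B_r)\le c_n\log(1/r)+A(x)+C .$$
This follows from (1) when $r\ge|y|$ and is immediate otherwise. Integrating in $r$ gives
$$\int_M\min\{r_0,d(x,\cdot)\}\,|\nabla u|^n\le C(1+|A(x)|).$$
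The function $u\circ\Phi^{-1}$ is admissible for $(x',\Phi(y))$, and $d(x',\Phi(y))/d(x,y)\to1$. Hence
$$A(x')\le A(x)+C\delta(1+|A(x)|).$$
So $A$ is locally bounded. Exchanging $x$ and $x'$ shows that it is locally Lipschitz. ∎

**Proof of Theorem A.** Set $\sigma_M=e^{-A/c_n}$. Replacing $g$ by $\varphi^2g$ leaves $\lambda_M$ unchanged and multiplies $d(x,y)$ by $\varphi(x)+o(1)$. It therefore replaces $\sigma_M$ by $\sigma_M/\varphi$. ∎

**Proof of Theorem B.** By Lemma 3, $f$ is injective. By invariance of domain, it is a homeomorphism onto an open set. Theorem A gives, at every $x\in U$,
$$\lim_{y\to x}\frac{d'(f(x),f(y))}{d(x,y)}=\frac{\sigma_M(x)}{\sigma_{M'}(f(x))}.$$
The right side is positive and continuous. So $f$ is locally bi-Lipschitz, and its differential is a similarity wherever it exists. Thus $f$ is $1$-quasiconformal.

Every $1$-quasiconformal homeomorphism between smooth Riemannian manifolds is a smooth conformal diffeomorphism. For $n=2$ this is Weyl's lemma in isothermal coordinates; for $n\ge3$ see [F2, LS]. The Möbius statement is Liouville's theorem.

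For isometries between proper subdomains of $\mathbb R^n$, continuity is automatic. Indeed, $\lambda_D(x,y)\to\infty$ as $y\to x$, while
$$\lambda_{D'}(x',y')\le\tau_n\Big(\frac{|x'-y'|}{2\operatorname{dist}(x',\partial D')}\Big),$$
where the Teichmüller capacity $\tau_n$ is finite and decreasing on $(0,\infty)$; see [KVZ, §3]. ∎

For completeness, we check that our definition agrees with the one used in the conjecture. Let $\Delta(E,F;D)$ be the family of curves joining $E$ to $F$ in $D$.

**Lemma 5.** *For a domain $D\subsetneq\mathbb R^n$, one has $\lambda_D(x,y)=\inf\operatorname{Mod}_n\Delta(E,F;D)$, where $E$ and $F$ range over rays from $x$ and $y$.*

*Proof.* Let $u$ be admissible. As in Lemma 3, $\{u<\varepsilon\}$ and $\{u>1-\varepsilon\}$ contain rays $E$ and $F$ from $x$ and $y$. By Fuglede's theorem, $\operatorname{Mod}_n\Delta(E,F;D)\le(1-2\varepsilon)^{-n}I(u)$.

Conversely, let $E,F$ be rays with finite modulus $m$; they are then disjoint. Exhaust them by compact initial parts $E_j,F_j$. Modulus equals capacity for disjoint compact subsets of a domain [He]. So there are continuous $u_j:D\to[0,1]$, equal to $0$ on $E_j$ and $1$ on $F_j$, with $I(u_j)\le m+1/j$.

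By weak compactness and Mazur's lemma, we may replace the $u_j$ by convex combinations of tails so that $u_j\to u$ in $W^{1,n}_{\rm loc}$, with $I(u)\le m$. Let $(\phi_k)_{k\ge1}$ be a locally finite smooth partition of unity with compact supports. Choose $j(k)$ so large that $u_{j(k)}$ has the required values on $(E\cup F)\cap\operatorname{supp}\phi_k$ and
$$\|\nabla(\phi_k(u_{j(k)}-u))\|_n\le\varepsilon2^{-k}.$$
Then $\sum_k\phi_ku_{j(k)}$ is admissible and has energy at most $(m^{1/n}+\varepsilon)^n$. ∎

## 3. The Apollonian metric

The condition in Theorem C is necessary. Suppose $\partial G\subset\mathbb R^{n-2}\cup\{\infty\}$, and write $\mathbb R^n=\mathbb R^{n-2}\times\mathbb C$. Then $G$ is the whole complement of $\partial G$. The twist $(\xi,\zeta)\mapsto(\xi,e^{i|\zeta|}\zeta)$ preserves the distance to every point of $\mathbb R^{n-2}$. It is therefore an Apollonian isometry of $G$, and it is not Möbius.

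From now on, $E=\partial G$ lies in no $(n-2)$-sphere; in particular it has at least three points. Let $f:G\to G'$ be an Apollonian isometry. We first show that $f$ is Möbius on the boundary, a strategy also used in [HI1, HI2]. After normalization, a blow-up shows that $f$ is very close to the identity on some ball. A compact group argument then shows that $f$ is the identity.

### 3.1. Boundary values

In this subsection, $\overline{\mathbb R}^n$ is the unit sphere of $\mathbb R^{n+1}$, distances are chordal, and $d(x)=\operatorname{dist}(x,E)$. Primes refer to $G'$. For $b\in E$ and $y\notin E$, set
$$H_b(y)=\max_{a\in E}\frac{|b-y|\,|b-a|}{|a-y|}.\tag{2}$$

**Lemma 6.** *After composing $f$ with a Möbius transformation, $\partial G'=E$ and $H_b(f(y))=H_b(y)$ for all $b\in E$ and $y\in G$.*

*Proof.* Put $s(x,y)=d(x)\max_{a\in E}|a-y|/|a-x|$. The triangle inequality gives $\big|s(x,y)-|x-y|\big|\le d(x)$. Hence
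$$\Theta(x,y):=d(x)d(y)e^{\alpha_G(x,y)}=s(x,y)s(y,x)$$
extends continuously to $\overline G\times\overline G$, with
$$\Theta(a,b)=|a-b|^2,\qquad\Theta(b,y)=d(y)H_b(y)>0\qquad(a,b\in E,\ y\in G).$$
The same holds for $G'$, whose boundary $E'$ has at least two points because $\alpha_G\not\equiv0$. With $m(x)=d'(f(x))/d(x)$, the isometry condition reads
$$\Theta'(f(x),f(y))=m(x)m(y)\Theta(x,y).\tag{3}$$
Fixing $y$ shows that $m$ is bounded above and below by positive constants.

Consider all limits $(a,a',\mu)$ of sequences $(x_j,f(x_j),m(x_j))$ with $d(x_j)\to0$. Then $a\in E$ and $a'\in E'$, and every point of $E$ and of $E'$ occurs. By (3), any two such triples $(a,a',\mu)$ and $(b,b',\nu)$ satisfy
$$|a'-b'|^2=\mu\nu\,|a-b|^2.\tag{4}$$
So $a\mapsto a'$ is a well-defined bijection $E\to E'$.

Choose one triple for each $a$. By (4), the null vectors $(a,1)$ and $(a',1)/\mu$ in Minkowski space $\mathbb R^{n+1,1}$ have the same Gram matrix. Each family spans a subspace containing a timelike vector, so both spans are nondegenerate. The correspondence therefore extends to a linear isometry of the spans, and then to a Lorentz transformation. Hence $a\mapsto a'$ extends to a Möbius transformation.

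Compose $f$ with its inverse, so that $E'=E$ and $a'=a$. For the new map, (4) gives $\mu\nu=1$ whenever $a\ne b$. Since $E$ has at least three points, $\mu=1$ in every triple. Letting $x\to b$ in (3) gives $H_b(f(y))=H_b(y)$. ∎

### 3.2. Normalization

A Möbius change of coordinates multiplies each function $H_b$ by a constant, so it preserves the conclusion of Lemma 6.

The domain $G$ contains a ball with two points of $E$ on its boundary. To find one, send a point of $G$ to $\infty$ and take the exterior of the smallest closed ball containing the complement of $G$. We may therefore assume that $0,\infty\in E$ and that $G$ contains an open half-space $\Pi$ with $0\in\partial\Pi$.

From now on distances are Euclidean. Put
$$E_0=E\setminus\{\infty\},\qquad W=\operatorname{span}E_0,\qquad\delta(y)=\operatorname{dist}(y,E_0).$$
By hypothesis, $\dim W\ge n-1$. If $W$ is a hyperplane, we take $\Pi$ to be a side of $W$ contained in $G$.

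For $x,y\notin E$, write
$$\alpha_E(x,y)=\operatorname*{osc}_{a\in E}\ \log\frac{|x-a|}{|y-a|},$$
where $\operatorname{osc}=\max-\min$ and the term for $a=\infty$ is $0$. This restricts to $\alpha_G$ on $G$ and to $\alpha_{G'}$ on $G'$. For $b\in E_0$, define $H_b$ by (2) with Euclidean distances, the term for $a=\infty$ being $|b-y|$. The function $H_\infty$ becomes a multiple of $1/\delta$.

Call a map between subsets of $\mathbb R^n\setminus E$ *normalized* if it preserves $\alpha_E$, $\delta$, and $H_b$ for every $b\in E_0$. By Lemma 6, $f$ is normalized. Directly from (2),
$$|y|\le H_0(y)\le|y|\big(1+|y|/\delta(y)\big).\tag{5}$$

### 3.3. Blow-up at a boundary point

**Lemma 7.** *Let finitely many normalized maps be defined on $\Pi$. If $W$ is a hyperplane, assume that they take values in $\overline\Pi$. Then for every $\varepsilon>0$ there is a ball $\overline B(z,\rho)\subset\Pi$ on which each of these maps moves every point by at most $\varepsilon\rho$.*

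*Proof.* Choose $t_j\downarrow0$ such that $E/t_j$ converges to a compact set $K$ in the Hausdorff metric of $\overline{\mathbb R}^n$. Then $0,\infty\in K$, $K\cap\Pi=\emptyset$, and $K_0:=K\setminus\{\infty\}\subset W$. Let $P(w)$ be the set of points of $K_0$ nearest to $w$.

Let $g$ be one of the maps, and put $g_j(w)=g(t_jw)/t_j$. By (5), the $g_j$ are locally uniformly bounded on $\Pi$. Pass to a subsequence along which they converge on a countable dense set, for each of the given maps.

Call $(w,w')$ a *limit pair* if $w\in\Pi$ and $(w_j,g_j(w_j))\to(w,w')$ along some subsequence, for some points $w_j$. Every $w\in\Pi$ occurs in a limit pair. Limit pairs satisfy
$$\operatorname{dist}(w',K_0)=\operatorname{dist}(w,K_0)>0,\qquad\alpha_K(w_1',w_2')=\alpha_K(w_1,w_2).\tag{6}$$
The second identity follows by passing to the limit when one pair comes from the dense set. The general case then follows from the triangle inequality.

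**Step 1: a first-order relation.** We claim that every limit pair satisfies
$$b\cdot(w+\operatorname{conv}P(w))\ \cap\ b\cdot(w'+\operatorname{conv}P(w'))\ne\emptyset\qquad(b\in E_0).\tag{7}$$

Fix $b\ne0$ and put $b^*=b/|b|^2$. Suppose $y_j/t_j\to w\in\mathbb R^n\setminus K$. Let $a_j\in E$ attain the maximum in $H_b(y_j)$, and let $p_j\in E_0$ be nearest to $y_j$. Comparison with $p_j$ gives $|y_j-a_j|/|b-a_j|=O(t_j)$, so $a_j=O(t_j)$. For $a=O(t_j)$,
$$\log\frac{|b|^2\,|y_j-a|}{|b-y_j|\,|b-a|}=\log|y_j-a|+b^*\cdot(y_j+a)+O(t_j^2).$$
Apply this to $a_j$ and $p_j$. We obtain $|y_j-a_j|/\delta(y_j)\to1$ and
$$b^*\cdot(y_j+a_j)-O(t_j^2)\le\log\frac{|b|^2}{H_b(y_j)\,\delta(y_j)}\le b^*\cdot(y_j+p_j)+O(t_j^2).$$

All limit points of $a_j/t_j$ and $p_j/t_j$ lie in $P(w)$. So the middle expression divided by $t_j$ is bounded, and its limit points lie in $b^*\cdot(w+\operatorname{conv}P(w))$. For a limit pair, this expression has the same value at $t_jw_j$ and at $g(t_jw_j)$. This proves (7).

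**Step 2: nearest points are generically unique on both sides.** Let $V=\operatorname{span}K_0$, with orthogonal projection $\pi_V$. Put $Q(w)=w$ if $V=\mathbb R^n$, and otherwise put $Q(w)=(\pi_Vw,|w|^2)\in V\times\mathbb R$. In both cases $Q$ is a submersion off a closed null set.

On each compact subset of $\mathbb R^n\setminus K$,
$$C^{-1}|Q(w_1)-Q(w_2)|\le\alpha_K(w_1,w_2)\le C|Q(w_1)-Q(w_2)|.\tag{8}$$
Both bounds come from the identity
$$|w_1-k|^2-|w_2-k|^2=|w_1|^2-|w_2|^2-2k\cdot(w_1-w_2).$$
For the upper bound, use $|w_i-k|\ge c(1+|k|)$ for $k\in K_0$. For the lower bound, note that $\alpha_K(w_1,w_2)\ge\big|\log(|w_1-k|/|w_2-k|)\big|$ because $\infty\in K$. Apply this to $k=0$ and to a basis of $V$ chosen from $K_0$.

By (6) and (8), the correspondence $Q(w)\mapsto Q(w')$ is well defined. It is bi-Lipschitz when $w$ ranges over a compact subset of $\Pi$.

Now $P(w)=P(\pi_Vw)$. This is a single point unless $\pi_Vw$ lies in a certain null subset of $V$, which is empty if $V=\{0\}$. Bi-Lipschitz maps preserve null sets, and preimages of null sets under $Q$ are null. Hence, for almost every $w\in\Pi$, both $P(w)$ and $P(w')$ are single points.

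**Step 3: a displacement bound.** For such $w$, write $P(w)=\{k\}$ and $P(w')=\{k'\}$. By (7), $w-w'+k-k'$ is orthogonal to $W$. The nearest-point property gives $(w-w')\cdot(k-k')\ge0$. Since $k-k'\in W$,
$$0=(w-w'+k-k')\cdot(k-k')\ge|k-k'|^2.$$
So $k=k'$ and $\pi_Ww=\pi_Ww'$. By (6), also $|w|=|w'|$.

Thus $Q(w')=Q(w)$ for almost every $w$, and by continuity for every limit pair. In particular, $P(w')=P(w)$ and $|w'|=|w|$ always hold. Applying (7) to a basis of $W$ chosen from $E_0$ gives $|\pi_W(w-w')|\le C\operatorname{diam}P(w)$.

If $W$ is a hyperplane, the heights $h>0$ and $h'\ge0$ of $w$ and $w'$ above $W$ satisfy
$$h\,|h-h'|\le|h^2-h'^2|\le2|w|\,|\pi_W(w-w')|.$$
So in both cases every limit pair satisfies
$$|w-w'|\le C\operatorname{diam}P(w),\tag{9}$$
with $C$ locally bounded on $\Pi$ and independent of $g$.

**Step 4: choice of the ball.** The function $\psi(w)=\max_{k\in K_0}(k\cdot w-|k|^2/2)$ is finite and convex, and $P(w)\subset\partial\psi(w)$. Alexandrov's theorem [RW, Theorems 13.2 and 13.51] says that, for almost every $w_0$, each element of $\partial\psi(w)$ has the form
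$$\nabla\psi(w_0)+D^2\psi(w_0)(w-w_0)+o(|w-w_0|).$$
Fix such a point $w_0\in\Pi$. Then $\operatorname{diam}P(w)=o(|w-w_0|)$.

By (9), for small $r$ all limit pairs with $w\in\overline B(w_0,r)\subset\Pi$ satisfy $|w-w'|\le\varepsilon r/2$. By compactness, $|g_j-\mathrm{id}|\le\varepsilon r$ on this ball for all large $j$ and each of the given maps. Take $z=t_jw_0$ and $\rho=t_jr$. ∎

### 3.4. The group of normalized maps is trivial

Let $\Omega=G$ if $W=\mathbb R^n$, and $\Omega=\Pi$ otherwise. Let $X$ be the closure of $\Omega$ in $\mathbb R^n\setminus E$. We use two theorems on transformation groups.

* **Repovš–Ščepin [RS].** A locally compact group acting continuously and effectively by Lipschitz homeomorphisms on a connected Riemannian manifold is a Lie group.
* **Newman [N, D].** A periodic homeomorphism of a connected manifold that fixes a nonempty open set pointwise is the identity.

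**Lemma 8.** *The identity is the only normalized bijection of $X$ onto itself.*

*Proof.* We have $\alpha_E(x,y)=0$ exactly when $|x-a|=|y-a|$ for all $a\in E_0$. This means that $x=y$, or that $W$ is a hyperplane and $x,y$ are mirror images in it. So $\alpha_E$ is a continuous metric on $X$. It dominates $\big|\log(|x|/|y|)\big|$ and $\big|\log(\delta(x)/\delta(y))\big|$. Its closed balls are therefore compact, and it induces the Euclidean topology.

The normalized bijections form a closed subgroup $\Gamma$ of the isometry group of $(X,\alpha_E)$. Its orbits are relatively compact, by (5) and the invariance of $\delta$. By Arzelà–Ascoli, $\Gamma$ is compact. It preserves $\Omega$ by invariance of domain, and it acts effectively there.

As $x,y\to z\in\Omega$,
$$\alpha_E(x,y)=F_z(x-y)+o(|x-y|),\qquad F_z(v)=\operatorname*{osc}_{a\in E}\frac{(z-a)\cdot v}{|z-a|^2},$$
where the term for $a=\infty$ is $0$. If $F_z(v)=0$, then $v$ is orthogonal to $W+\mathbb Rz=\mathbb R^n$. Thus $F$ is a continuous field of norms.

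John ellipsoids and a partition of unity give a smooth Riemannian metric on $\Omega$ whose norm is uniformly comparable to $F$. In that metric the elements of $\Gamma$ have uniformly bounded pointwise Lipschitz constants, so they are Lipschitz. Hence $\Gamma$ is a compact Lie group.

Suppose $\Gamma$ is nontrivial. Then it contains an element $\gamma$ of prime order $p$. By Lemma 7 there is a ball $B=B(z,\rho)$, with $\overline B\subset\Omega$, such that $|\gamma^i-\mathrm{id}|\le\rho/10$ on $\overline B$ for all $i$. Following the averaging argument behind Newman's theorem, put
$$h=\frac1p\sum_{i=0}^{p-1}\gamma^i .$$
This map is locally Lipschitz, $h\circ\gamma=h$, and $|h-\mathrm{id}|\le\rho/10$ on $\overline B$.

For $\zeta\in B(z,\rho/2)$, we have $\deg(h,B,\zeta)=1$, and the fibre $h^{-1}(\zeta)\cap B$ is $\gamma$-invariant. Also $\deg(\gamma,B,\zeta)=1$, so the locally bi-Lipschitz map $\gamma$ preserves orientation.

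For almost every such $\zeta$, the fibre is finite, both $h$ and $\gamma$ are differentiable with nonzero Jacobian at its points, and
$$1=\sum_{y\in h^{-1}(\zeta)\cap B}\operatorname{sign}\det Dh(y).$$
By the chain rule, the sign is constant on each $\gamma$-orbit. Orbits have size $1$ or $p$, so the fibre contains a fixed point $y$. Then $\zeta=h(y)=y$.

By continuity, $\gamma$ fixes $B(z,\rho/2)$ pointwise. Newman's theorem gives $\gamma=\mathrm{id}$, a contradiction. ∎

### 3.5. Proof of Theorem C

After the normalization, $G$ and $G'$ are both components of $\overline{\mathbb R}^n\setminus E$.

Suppose $W=\mathbb R^n$. Lemma 7, applied to $f$ with $\varepsilon=1/2$, shows that $G'$ meets $G$. So $G'=G=X$, and $f$ is the identity by Lemma 8.

Suppose $W$ is a hyperplane, and let $\tau$ be the reflection in $W$. It is a normalized Möbius map. There are two cases.

* If $E_0=W$, then $G=\Pi$, and $G'$ is $\Pi$ or $\tau\Pi$.
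* Otherwise $G=G'=\mathbb R^n\setminus E_0$. The bijection $f$ preserves the relation $\alpha_E(x,y)=0$, so it commutes with $\tau$ and preserves $G\cap W$. Being a homeomorphism, it permutes $\Pi$ and $\tau\Pi$.

In either case, after replacing $f$ by $\tau\circ f$ if necessary, $f$ maps $X$ onto $X$. By Lemma 8 it is the identity on $X$, and hence on $G$.

We have changed $f$ only by Möbius transformations, so the original isometry is Möbius. ∎
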